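\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Den}{\mathcal{D}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Meas}{\mathcal{M}}
\newcommand{\Neg}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SAF}{SAF}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\id}{id}

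\title{Isogenies and bounded Birkhoff sums:\\ Denjoy systems and interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmieding and Simon introduced isogeny, the equivalence relation on zero-dimensional systems generated by flow equivalences, powers and infinitesimal 2-asymptotic factors. They classified Denjoy systems by an action of $\PGL_2(\Q)$ for isogenies that stay among Denjoy systems, and conjectured that this restriction is unnecessary. We prove their conjecture. The proof uses a subspace of $\R\otimes_\Q\R$ built from the locally constant functions with bounded Birkhoff sums.

We then disprove their conjecture on the rational invariants of interval exchange systems, and establish corrected versions for unrestricted isogenies. The length spaces of smallest dimension are invariants of every interval exchange system satisfying Keane's condition. For almost every interval exchange, the SAF invariant of an isogenous interval exchange is, after rescaling, a rational multiple of the original one.
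\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: rational projective equivalence of irrationals}

The arithmetic of an irrational number $\alpha$ can be read from the Sturmian system coding the rotation by $\alpha$. By a theorem of Fokkink \cite{Fok}, the flow equivalence class of this system corresponds to the $\PGL_2(\Z)$-orbit of $\alpha$. To account for the $\PGL_2(\Q)$-orbit, Schmieding and Simon \cite{SS} allowed two more operations: taking powers, and collapsing certain pairs of asymptotic orbits. They called the resulting relation \emph{isogeny}.

A power of a Sturmian system is a Denjoy system. Such a system $\Den_{\alpha,A}$ is described by a rotation number $\alpha$ and a countable rotation-invariant set $A\subset\Torus=\R/\Z$ containing $0$. Write $V(A)\subset\R$ for the $\Q$-span of the preimage of $A$. In \cite[Theorem 6.8]{SS}, condition \eqref{eq:main} below is shown to be sufficient for isogeny, and to be necessary \emph{provided that every system in the chain is a Denjoy system}. Its necessity in general is \cite[Conjecture 6.7]{SS}.

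The proviso is a serious one. Inducing a Denjoy system and then squaring it already gives interval exchanges of higher genus, some of which are not uniquely ergodic. The rotation number has no evident meaning along such a chain.

\subsection{Isogenies of Denjoy systems}

Our main result proves the conjecture. Throughout, isogeny is a relation among zero-dimensional systems, and we assume nothing else about the intermediate ones. In particular they need not be minimal, expansive or uniquely ergodic.

\begin{Theorem}[classification of Denjoy systems]\label{thm:Denjoy}
The Denjoy systems $\Den_{\alpha_0,A_0}$ and $\Den_{\alpha_1,A_1}$ are isogenous if and only if there is $(m_{ij})\in\GL_2(\Q)$ such that
\begin{equation}\label{eq:main}
\alpha_1=\frac{m_{11}\alpha_0+m_{12}}{m_{21}\alpha_0+m_{22}}
\qquad\text{and}\qquad
V(A_1)=\frac{1}{m_{21}\alpha_0+m_{22}}\,V(A_0).
\end{equation}
\end{Theorem}

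The sets $A_k$ may contain infinitely many orbits. The module denoted $\Q A$ in \cite{SS} is $V(A)/\Z$.

The invariant measure recovers $V(A)$, so the difficulty is to locate the plane $\Q+\Q\alpha$ inside $V(A)$ in a way that survives every operation. We take the locally constant functions with bounded Birkhoff sums and integrate them with values in $\R\otimes_\Q\R$. For a Denjoy system this gives the real line spanned by $\alpha\otimes1-1\otimes\alpha$, which determines the plane.

These functions represent the \emph{asymptotically negligible classes} of Clark and Sadun \cite{CS}. For rotations they were determined by Kesten \cite{Kes} and Oren \cite{Ore}, and for polyhedral model sets by Kellendonk and Sadun \cite{KS}. Our contribution is to follow them along an arbitrary isogeny (Theorem~\ref{thm:transport}). The step concerning asymptotic pairs rests on the index of Giordano, Putnam and Skau \cite{GPS}.

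\subsection{Isogenies of interval exchange systems}

An invariant measure $\mu$ of an interval exchange system (IES) has a \emph{length space} $V_\mu\subset\R$, spanned over $\Q$ by the measures of the intervals. It also has a Sah--Arnoux--Fathi invariant $\SAF(\mu)\in\Lambda^2_\Q V_\mu$. We consider only IES satisfying Keane's infinite distinct orbit condition (ido).

According to \cite[Conjecture 6.10]{SS}, an isogeny should preserve the list of the $V_\mu$ for ergodic $\mu$ up to a homothety, and the list of the $\SAF(\mu)$ up to a rational factor. The positive result there, \cite[Proposition 6.11]{SS}, concerns totally uniquely ergodic systems and chains consisting of IES. A skew product of Veech's type \cite{V69} shows that the conjecture is false.

\begin{Theorem}[ergodic length spaces are not invariants]\label{thm:counter}
There is a uniquely ergodic IES with ido whose length space has dimension $3$, and whose square is an IES with ido having exactly two ergodic probability measures, both with length spaces of dimension at least $4$.
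\end{Theorem}

Two corrections are needed. Ergodic measures should be replaced by measures whose length space has smallest dimension. Also, when lengths are multiplied by $c$, the SAF invariant must be multiplied by $c\otimes c$ (Remark~\ref{rem:scaling}). The next statement incorporates both by leaving measures unnormalized.

\begin{Theorem}[rational invariants of arbitrary isogenies]\label{thm:IES}
Let $X$ and $Y$ be isogenous IES with ido.
\begin{enumerate}
\item As $\mu$ runs over the nonzero finite invariant measures of $X$, consider the spaces $V_\mu$ of smallest dimension. The system $Y$ gives the same family of subspaces of $\R$.
\item Suppose that $X$ and $Y$ are uniquely ergodic with rationally independent lengths. Then a single homothety identifies their length spaces and also the $\Q$-spans of their translation lengths. In particular they have the same number of intervals and the same genus.
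\item For every irreducible permutation there is a set of length vectors of full Lebesgue measure with the following property. If $X$ has lengths in this set and $\mu$ is its Lebesgue measure, then $Y$ has an invariant measure $\nu$ such that
\[
V_\nu=V_\mu\qquad\text{and}\qquad \SAF(\nu)=r\,\SAF(\mu)\quad\text{for some } r\in\Q .
\]
If $Y$ is uniquely ergodic with rationally independent lengths, then $r\neq0$.
\end{enumerate}
\end{Theorem}

The set in (3) does not depend on $Y$. We do not know whether (3) holds for all length vectors (Question~\ref{quest:SAF}). Table~\ref{tab} compares these results with those of \cite{SS}, which is the only earlier work on isogeny known to us.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Invariant & In \cite{SS} & For all isogenies\\ \hline\hline
Denjoy: orbit of $(\alpha,V(A))$ & chains of Denjoy systems & complete (Theorem \ref{thm:Denjoy})\\ \hline
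IES: ergodic length spaces & conjectured & false (Theorem \ref{thm:counter})\\ \hline
IES: smallest length spaces & --- & invariant (Theorem \ref{thm:IES})\\ \hline
IES: SAF invariant & totally uniquely ergodic, & almost everywhere\\
 & chains of IES & (Theorem \ref{thm:IES})\\ \hline
\end{tabular}
\caption{Invariants of isogeny}\label{tab}
\end{table}

\section{Background}

\subsection{Return systems and flow equivalence}

A \emph{system} $(X,S)$ is a homeomorphism of a nonempty zero-dimensional compact metric space. An infinite minimal system is a Cantor system. Let $\Meas(X,S)$ be the set of nonzero finite invariant Borel measures, and let $\Loc(X)$ be the space of locally constant real functions. We write $f\sim g$ when $f-g=u\circ S-u$ for some $u\in\Loc(X)$.

Let $(X,S)$ be minimal and let $C$ be a nonempty clopen set, with first return time $r_C$ and first return map $S_C$. We call $(C,S_C)$ a \emph{return system}. The map $\mu\mapsto\mu|_C$ is a linear bijection from $\Meas(X,S)$ to $\Meas(C,S_C)$. A function $f\in\Loc(X)$ induces
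\[
f_C(x)=\sum_{0\le n<r_C(x)}f(S^nx)\qquad(x\in C).
\]

We use two classical theorems. Two minimal Cantor systems are flow equivalent if and only if they have conjugate return systems \cite{PS}. On a minimal system, a continuous function has uniformly bounded Birkhoff sums if and only if it equals $h\circ S-h$ for a continuous $h$ \cite{GH}.

\subsection{Asymptotic factors and isogeny}

The following notions are those of \cite[Definitions 5.2, 5.6 and 6.2]{SS}. Points $x,x'$ are \emph{asymptotic} when the distance between $S^nx$ and $S^nx'$ tends to $0$ as $|n|\to\infty$. The \emph{index} of $f\in\Loc(X)$ at such a pair is the finite sum
\[
\sum_{n\in\Z}\bigl(f(S^nx)-f(S^nx')\bigr).
\]

A factor map $p\colon(X,S)\to(Y,T)$ is \emph{2-asymptotic} when all its fibers are singletons, except for countably many that are asymptotic pairs. We say that $f$ has \emph{zero index} when its index vanishes at all these pairs.

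A function in $C(X,\Z)$ is \emph{infinitesimal} when its integral vanishes for every invariant measure. A 2-asymptotic factor is \emph{infinitesimal} (2-AI) when for every $f\in C(X,\Z)$ there are an integer $r\ge1$ and an infinitesimal $e$ such that $rf-e$ has zero index.

\emph{Isogeny} is the equivalence relation generated by flow equivalences (which include conjugacies), by 2-AI factors, and by passing from $(X,S)$ to $(X,S^m)$ for $m\ge1$.

\subsection{Denjoy and interval exchange systems}\label{sub:examples}

Let $\alpha$ be irrational and let $R$ be the rotation of $\Torus$ by $\alpha$. The space $\Den_{\alpha,A}$ is obtained from $\Torus$ by splitting each $a\in A$ into two points $a^-,a^+$. The rotation lifts to a minimal homeomorphism, also denoted $R$, whose only invariant probability measure is Lebesgue measure \cite{PSS}. The pairs $(a^-,a^+)$ are asymptotic. The locally constant functions are the step functions with jumps in $A$.

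An interval exchange on $d\ge2$ labelled intervals is given by an irreducible permutation $\pi$ and a length vector $\lambda\in\R_{>0}^d$. We write $\pi$ as a top and a bottom row of letters, listing the intervals before and after the exchange. Let $\Omega=\Omega_\pi$ be the antisymmetric matrix with $\Omega_{ij}=1$ if $i$ precedes $j$ in the top row and follows it in the bottom row, $\Omega_{ij}=-1$ in the opposite situation, and $\Omega_{ij}=0$ otherwise. The $i$-th interval is translated by $(\Omega\lambda)_i$. The rank of $\Omega$ is twice the genus.

The exchange has \emph{ido} when the $d-1$ interior endpoints of its intervals have infinite and disjoint orbits. Its symbolic coding $(X,\sigma)$, the IES, is then a minimal Cantor system \cite{Kea}. It is obtained from the interval by splitting the interior points of these orbits. We need two further facts, both recalled in \cite[Sections 2.4 and 3.2]{SS}.
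\begin{itemize}
\item For $\mu\in\Meas(X,\sigma)$, the measures $\lambda_i$ of the $d$ intervals are the lengths of an exchange with permutation $\pi$ and the same coding.
\item For $v\in\R^d$, let $f_v$ be the function equal to $v_i$ on the $i$-th interval. Every $f\in\Loc(X)$ satisfies $f\sim f_v$ for some $v$, which is integral if $f$ is \cite{Put}.
\end{itemize}
All tensor products are over $\Q$, and $\Lambda^2V$ denotes the antisymmetric tensors in $V\otimes V$. With $\mu$ and $\lambda$ as above,
\[
\SAF(\mu)=\sum_i\lambda_i\otimes(\Omega\lambda)_i=\sum_{i,j}\Omega_{ij}\,\lambda_i\otimes\lambda_j .
\]

\section{Negligible functions and their tensors}

In this section all systems are minimal Cantor systems.

\subsection{Tensors of return systems and powers}

For $\mu\in\Meas(X,S)$, define
\[
\tau_\mu\colon\Loc(X)\to\R\otimes\R,\qquad
\tau_\mu\Bigl(\sum_ic_i\one_{C_i}\Bigr)=\sum_i\mu(C_i)\otimes c_i\qquad(C_i\text{ clopen}).
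\]
This map is well defined and additive because $\mu$ is additive. As $\mu$ is invariant, $f\sim g$ implies $\tau_\mu(f)=\tau_\mu(g)$.

\begin{Definition}[lengths, negligible tensors, periods]
A function in $\Loc(X)$ is \emph{negligible} when its Birkhoff sums are uniformly bounded. To $\mu\in\Meas(X,S)$ we attach three $\Q$-vector spaces:
\begin{itemize}
\item the \emph{length space} $V_\mu=\Span_\Q\{\mu(C): C\text{ clopen}\}$;
\item the space of \emph{negligible tensors} $\Neg_\mu=\{\tau_\mu(f): f\text{ negligible}\}\subset V_\mu\otimes\R$;
\item the \emph{period space} $W_\mu$, the smallest subspace $W\subset\R$ with $\Neg_\mu\subset W\otimes\R$.
\end{itemize}
For measures on possibly different systems, $\nu\preceq\mu$ means that $V_\nu\subset V_\mu$ and $\Neg_\nu\subset\Neg_\mu$.
\end{Definition}

Explicitly, $W_\mu$ is spanned by the images of $\Neg_\mu$ under the maps $\id\otimes\ell$, where $\ell\colon\R\to\Q$ is $\Q$-linear. For $c>0$ we have
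\[
V_{c\mu}=cV_\mu,\qquad \Neg_{c\mu}=(c\otimes1)\Neg_\mu,\qquad W_{c\mu}=cW_\mu .
\]

\begin{Lemma}[return systems]\label{lem:return}
Let $C$ be a nonempty clopen set and let $f\in\Loc(X)$. Then $f\sim f_C\one_C$, and $f$ is negligible if and only if $f_C$ is. The measures $\mu$ and $\mu|_C$ have the same length space and the same negligible tensors.
\end{Lemma}

\begin{proof}
Let $u(x)$ be the sum of the $f(S^nx)$ for $0\le n<\min\{k\ge0:S^kx\in C\}$. Then $u\in\Loc(X)$ and $f+u\circ S-u=f_C\one_C$. The Birkhoff sums of $f_C$ are the sums of $f$ between visits to $C$. Since return times are bounded, the second claim follows.

Finally $\tau_\mu(f)=\tau_{\mu|_C}(f_C)$, and $f\mapsto f_C$ maps $\Loc(X)$ onto $\Loc(C)$ and $C(X,\Z)$ onto $C(C,\Z)$. This gives the last claim.
\end{proof}

\begin{Lemma}[powers]\label{lem:power}
Suppose that $(X,S^m)$ is minimal.
\begin{enumerate}
\item If $\mu\in\Meas(X,S)$, and $\mu'$ is the same measure regarded as an element of $\Meas(X,S^m)$, then $\mu'\preceq\mu$.
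\item If $\nu\in\Meas(X,S^m)$, then $\mu=\sum_{j=0}^{m-1}S^j_*\nu\in\Meas(X,S)$ satisfies $\mu\preceq\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The length spaces are equal. A Birkhoff sum for $S$ is a sum of at most $m$ Birkhoff sums for $S^m$. Hence a function that is negligible for $S^m$ is negligible for $S$.

(2) We have $\mu(C)=\sum_j\nu(S^{-j}C)$, so $V_\mu\subset V_\nu$. If $f$ is negligible for $S$, then $F=\sum_{j=0}^{m-1}f\circ S^j$ is negligible for $S^m$, and $\tau_\nu(F)=\tau_\mu(f)$.
\end{proof}

The inclusion of length spaces in (2) can be strict, as Theorem~\ref{thm:counter} shows.

\subsection{Tensors of 2-asymptotic factors}

\begin{Lemma}[negligible functions have no index]\label{lem:index}
The index of a negligible function vanishes at every asymptotic pair.
\end{Lemma}

\begin{proof}
Write $f=h\circ S-h$ with $h$ continuous. The sum defining the index, restricted to $-n\le k<n$, equals
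\[
h(S^nx)-h(S^nx')-h(S^{-n}x)+h(S^{-n}x').
\]
This tends to $0$ by uniform continuity.
\end{proof}

The next lemma is part of \cite[Theorem 3.1]{GPS} when, for each $\varepsilon>0$, only finitely many fibers have diameter greater than $\varepsilon$. We give a proof that uses only countability.

\begin{Lemma}[descent]\label{lem:descent}
Let $p\colon(X,S)\to(Y,T)$ be 2-asymptotic and let $f\in\Loc(X)$ have zero index. Then $f\sim g\circ p$ for some $g\in\Loc(Y)$, which is integer-valued if $f$ is.
\end{Lemma}

\begin{proof}
The space $P=\{(x,x'):p(x)=p(x'),\ x\ne x'\}$ is countable and locally compact, and $U=S\times S$ acts freely on it. A compact subset of $P$ stays at positive distance from the diagonal, so it meets each $U$-orbit in a finite set. Let $\Loc_c(P)$ be the space of locally constant functions on $P$ with compact support.

We claim that if $\varphi\in\Loc_c(P)$ has sum zero along every orbit, then $\varphi=\psi-\psi\circ U$ for some $\psi\in\Loc_c(P)$.

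Every point of $P$ has a Cantor--Bendixson rank, which is $U$-invariant. Suppose $\varphi\neq0$. By compactness, the ranks of the points in its support have a maximum $\beta$, attained at finitely many points. We use transfinite induction on $\beta$.

On the invariant set $P_\beta$ of points of rank at least $\beta$, the function $\varphi$ has finite support and zero orbit sums. So it equals $\psi_0-\psi_0\circ U$ there, where $\psi_0$ is supported on finitely many points of rank $\beta$. These points are isolated in $P_\beta$. We can therefore extend $\psi_0$ to $\psi_1\in\Loc_c(P)$, by making it constant on a small compact open neighbourhood of each of them and zero elsewhere. The function $\varphi-(\psi_1-\psi_1\circ U)$ has zero orbit sums and vanishes on $P_\beta$. It is either zero or covered by the induction hypothesis, and the claim follows.

Apply the claim to $\varphi(x,x')=f(x)-f(x')$, whose support is compact because $f$ is locally constant. The support of $\psi$ projects to a compact countable subset of the Cantor set $Y$. Choose a nonempty clopen set $C\subset Y$ disjoint from this subset, and put $C'=p^{-1}(C)$. If $(x,x')\in P$ lies above $y\in C$, then
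\[
f_{C'}(x)-f_{C'}(x')=\psi(x,x')-\psi\bigl(U^{r_C(y)}(x,x')\bigr)=0 .
\]
So $f_{C'}\one_{C'}$ is constant on fibers. As $p$ is a quotient map, this function equals $g\circ p$ with $g$ locally constant. Lemma~\ref{lem:return} gives $f\sim g\circ p$.
\end{proof}

\begin{Proposition}[2-asymptotic factors]\label{prop:2A}
Let $p\colon(X,S)\to(Y,T)$ be 2-asymptotic, let $\mu\in\Meas(X,S)$, and put $\nu=p_*\mu$. Then $\Neg_\mu=\Neg_\nu$. If $p$ is infinitesimal, then also $V_\mu=V_\nu$.
\end{Proposition}

\begin{proof}
We have $\tau_\mu(g\circ p)=\tau_\nu(g)$, and $g$ is negligible if and only if $g\circ p$ is. Hence $\nu\preceq\mu$. If $f\in\Loc(X)$ is negligible, Lemmas~\ref{lem:index} and~\ref{lem:descent} give $f\sim g\circ p$. Then $g$ is negligible, so $\tau_\mu(f)\in\Neg_\nu$.

Now let $p$ be infinitesimal and let $f\in C(X,\Z)$. Choose $r\geq1$ and an infinitesimal $e$ such that $rf-e$ has zero index. Then $rf-e\sim g\circ p$ with $g\in C(Y,\Z)$, and so $r\int f\,d\mu=\int g\,d\nu\in V_\nu$.
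\end{proof}

\subsection{Tensors of Denjoy and interval exchange systems}

The description of negligible step functions in the next proof is that of \cite{Kes,Ore}.

\begin{Proposition}[Denjoy systems]\label{prop:Denjoy}
For Lebesgue measure $\mu$ on $\Den_{\alpha,A}$ we have
\[
V_\mu=V(A),\qquad
\Neg_\mu=\{\alpha\otimes c-1\otimes c\alpha: c\in\R\},\qquad
W_\mu=\Q+\Q\alpha .
\]
\end{Proposition}

\begin{proof}
We may take $0<\alpha<1$. The first equality holds because clopen sets are finite unions of arcs with endpoints in $A$.

Let $\chi=\one_{[1-\alpha,1)}$. The identity $\chi(x)-\alpha=\{x\}-\{x+\alpha\}$ between fractional parts shows that $c(\chi-\alpha)$ is negligible. Its tensor is $\alpha\otimes c-1\otimes c\alpha$.

Conversely, let $f$ be negligible, with jumps $j_f(a)=f(a^+)-f(a^-)$. By Lemma~\ref{lem:index}, the jumps have sum zero along each orbit in $A$. So $j_f=k\circ R-k$ for a finitely supported function $k$ on $A$. Put $c=\sum_a k(a)$. The function $k-c\delta_0$ has total sum zero, so it equals $j_u$ for some step function $u$. The jumps of $f-(u\circ R-u)$ are then $c(\delta_{-\alpha}-\delta_0)=j_{c\chi}$. Thus $f\sim c\chi+c'$ for a constant $c'$. A negligible function has integral zero, so $c'=-c\alpha$.

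Finally, $\id\otimes\ell$ sends $\alpha\otimes1-1\otimes\alpha$ to $\ell(1)\alpha-\ell(\alpha)$. These numbers fill $\Q+\Q\alpha$ as $\ell$ varies.
\end{proof}

For an exchange $(\pi,\lambda)$ with ido, put
\[
B(\pi,\lambda)=\{v\in\R^d: f_v\text{ is negligible}\}.
\]
If $\mu$ is the corresponding measure on the IES, then Subsection~\ref{sub:examples} gives
\begin{equation}\label{eq:IES}
V_\mu=\Span_\Q(\lambda_1,\dots,\lambda_d),\qquad
\Neg_\mu=\Bigl\{\sum_i\lambda_i\otimes v_i: v\in B(\pi,\lambda)\Bigr\}.
\end{equation}
The Birkhoff sums of $f_{\Omega\lambda}$ are displacements inside a bounded interval. Hence $\Omega\lambda\in B(\pi,\lambda)$, and
\begin{equation}\label{eq:SAF}
\SAF(\mu)\in\Neg_\mu\cap\Lambda^2V_\mu .
\end{equation}

\section{Isogenies: transporting measures along a chain}

\subsection{Isogenies of minimal Cantor systems}

\begin{Theorem}[transport of measures]\label{thm:transport}
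Let $(X,S)$ and $(Y,T)$ be isogenous minimal Cantor systems. For every $\mu\in\Meas(X,S)$ there is $\nu\in\Meas(Y,T)$ with $\nu\preceq\mu$.
\end{Theorem}

\begin{proof}
Call two minimal Cantor systems \emph{linked} when this conclusion holds in both directions. This is an equivalence relation. By the previous section, a minimal Cantor system is linked to its return systems, to its minimal powers and to its 2-AI factors. For factors we use that every invariant measure downstairs lifts to an invariant measure upstairs. By \cite{PS}, flow equivalent minimal Cantor systems are linked as well.

The systems in an isogeny chain need not be minimal. It suffices to show that if two systems are related by one generating operation, then every infinite minimal subset of either one is linked to an infinite minimal subset of the other.

\emph{Flow equivalences.} The minimal sets of a suspension flow are the suspensions of the minimal sets of the system. A flow equivalence matches these sets, and it matches circles with circles. Its restrictions are flow equivalences.

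\emph{Powers.} An $S$-minimal set $M$ is a disjoint union $N\sqcup SN\sqcup\dots\sqcup S^{k-1}N$, where $N$ is $S^m$-minimal, $k$ divides $m$, and $S^kN=N$. Every $S^m$-minimal set $N$ arises in this way. Here $(N,S^k)$ is a return system of $(M,S)$, and $(N,S^m)$ is a minimal power of $(N,S^k)$.

\emph{2-AI factors.} Let $p$ be such a factor. The image of a minimal set is minimal, and every minimal set $N$ downstairs is the image of any minimal set $M\subset p^{-1}(N)$. The restriction $p\colon M\to N$ is 2-asymptotic, so $M$ is infinite if and only if $N$ is.

This restriction is also infinitesimal. Indeed, a function in $C(M,\Z)$ extends to a continuous integer-valued function $f$ on the ambient zero-dimensional space. Choose $r$ and an infinitesimal $e$ such that $rf-e$ has zero index. Then $e|_M$ is infinitesimal, and $(rf-e)|_M$ has zero index.
\end{proof}

Going along the chain and back turns the inclusions into equalities, even when the length space has infinite dimension.

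\begin{Corollary}[uniquely ergodic systems]\label{cor:UE}
In Theorem~\ref{thm:transport}, suppose that $(X,S)$ is uniquely ergodic, and that at least one of $V_\mu$ and $W_\mu$ has finite positive dimension. Then
\[
V_\nu=V_\mu,\qquad\Neg_\nu=\Neg_\mu,\qquad W_\nu=W_\mu .
\]
\end{Corollary}

\begin{proof}
Transport $\nu$ back to $X$. By unique ergodicity, $\kappa\mu\preceq\nu\preceq\mu$ for some $\kappa>0$. Thus
\[
\kappa V_\mu\subset V_\nu\subset V_\mu,\qquad
(\kappa\otimes1)\Neg_\mu\subset\Neg_\nu\subset\Neg_\mu,\qquad
\kappa W_\mu\subset W_\nu\subset W_\mu .
\]
Multiplication by $\kappa$ preserves a nonzero finite-dimensional $\Q$-subspace of $\R$, so $\kappa$ is algebraic. Hence $\kappa^{-1}\in\Q[\kappa]$, and every $\Q$-vector space stable under $\kappa$ is stable under $\kappa^{-1}$. All the inclusions are therefore equalities.
\end{proof}

\subsection{Isogenies of Denjoy systems}

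\begin{proof}[Proof of Theorem~\ref{thm:Denjoy}]
That \eqref{eq:main} implies isogeny is \cite[Theorem 6.8(1)]{SS}.

Conversely, suppose that the two systems are isogenous, and let $\mu_0,\mu_1$ be their invariant probability measures. By Proposition~\ref{prop:Denjoy}, the space $W_{\mu_0}$ has dimension $2$, so Corollary~\ref{cor:UE} applies. The measure it provides is $c\mu_1$ for some $c>0$. Using Proposition~\ref{prop:Denjoy} again, we get
\[
cV(A_1)=V(A_0)\qquad\text{and}\qquad c(\Q+\Q\alpha_1)=\Q+\Q\alpha_0 .
\]
The second equality says that $(c\alpha_1,c)$ is a basis of $\Q+\Q\alpha_0$. So $c\alpha_1=m_{11}\alpha_0+m_{12}$ and $c=m_{21}\alpha_0+m_{22}$ for some $(m_{ij})\in\GL_2(\Q)$. Together with the first equality, this is \eqref{eq:main}.
\end{proof}

\begin{Remark}[dropping the infinitesimal condition]
That condition was used only for length spaces. If all 2-asymptotic factors are allowed in the chain, the period spaces are still proportional. Every Denjoy system has a Sturmian 2-asymptotic factor with the same rotation number. So under this coarser relation, Denjoy systems are classified by the $\PGL_2(\Q)$-orbit of $\alpha$ alone.
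\end{Remark}

\subsection{Isogenies do not preserve ergodic length spaces}

The skew product below is Veech's \cite{V69}. We add a category argument to control its length spaces.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose an irrational $\alpha$ and reduced fractions $p_k/q_k$, for $k\geq1$, such that
\[
q_k\to\infty,\qquad\theta_k=q_k\alpha-p_k>0,\qquad\sum_kq_k\theta_k<1/4 .
\]
For instance, take late partial sums of $\alpha=\sum_{n\ge1}2^{-n!}$. For $\varepsilon=(\varepsilon_k)_{k\ge1}$ with $\varepsilon_k\in\{0,1\}$, put
\[
t_k=2\sum_{j\le k}\varepsilon_j\theta_j,\qquad t=\lim t_k,\qquad
J_k=[t_{k-1},t_{k-1}+\varepsilon_k\theta_k),\qquad
n_k=\sum_{i=1}^{q_k}\one_{R^iJ_k},
\]
and let $J=[0,t)$. For $0<i<q_k$, the distance from $i\alpha$ to $\Z$ is at least $1/q_k-\theta_k>\theta_k$. So $n_k$ is the indicator function of a set of measure $\varepsilon_kq_k\theta_k$. Moreover
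\[
n_k\circ R-n_k=\one_{J_k}-\one_{J_k+\theta_k}\equiv\one_{[t_{k-1},t_k)}\pmod 2 .
\]
Hence $g=(-1)^{\sum n_k}$ is defined almost everywhere and satisfies $g\circ R=(-1)^{\one_J}g$. Its integral $u$ is greater than $1/2$. Both $t$ and $u$ depend continuously on $\varepsilon$.

\emph{Choice of $\varepsilon$.} Suppose that $\varepsilon$ has finite support, so that $g$ is a step function. Change $\varepsilon_k$ from $0$ to $1$ for a large $k$. Then $t$ increases by $2\theta_k$, and $u$ changes by
\[
-2\int_{t}^{t+\theta_k}\sum_{i=1}^{q_k}g(R^ix)\,dx=-2q_k\theta_k\bigl(u+o(1)\bigr),
\]
because Birkhoff averages of a step function converge uniformly. The ratio of the two changes is unbounded as $k\to\infty$. So for all real $a$ and $b$, the closed sets $\{\varepsilon:t=a\}$ and $\{\varepsilon:u=a+bt\}$ have empty interior. By Baire's theorem, we can fix $\varepsilon$ such that $1,\alpha,t,u$ are rationally independent.

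\emph{The system.} Let $A=\Z\alpha+\{0,t\}\subset\Torus$ and $\Den=\Den_{\alpha,A}$. The first return map of $R$ to $J$ exchanges three intervals. Their two interior endpoints lie on the distinct $R$-orbits of $0$ and $t$. So this exchange has ido, and so does its square, which exchanges five intervals.

Its IES $(X,\sigma)$ is the return system of $\Den$ to $J$. By Lemma~\ref{lem:return}, it is uniquely ergodic, and its length space is proportional to $\Q+\Q\alpha+\Q t$. The IES of the square is $(X,\sigma^2)$.

\emph{Its square.} Consider the map $(x,s)\mapsto(Rx,(-1)^{\one_J(x)}s)$ on $Z=\Den\times\{\pm1\}$. Every orbit meets $J\times\{1\}$, and the return system to this set is $(X,\sigma^2)$. In particular $Z$ is minimal.

The lifts $\nu_\pm$ of Lebesgue measure to the graphs of $\pm g$ are distinct ergodic measures on $Z$. Any invariant probability measure on $Z$ projects to Lebesgue measure, so it is dominated by $\nu_++\nu_-$. Hence there are no other ergodic probability measures. The space $V_{\nu_\pm}$ contains $1$, $\alpha$, $t$ and $\nu_\pm(\Den\times\{1\})=(1\pm u)/2$, so its dimension is at least $4$. Lemma~\ref{lem:return} transfers these conclusions to $(X,\sigma^2)$.
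\end{proof}

\begin{Remark}[total unique ergodicity and simple isogenies]
All powers of $\Den$ are uniquely ergodic, and $\Den$ is isogenous to $(X,\sigma^2)$. So, contrary to \cite[Remark 6.3]{SS}, total unique ergodicity is not an isogeny invariant. The proof of the Sturmian classification in \cite{SS} follows a unique measure along the chain. Our proof of Theorem~\ref{thm:Denjoy}, which contains that classification, does not require this.

The example also answers \cite[Question 6.19]{SS} in the negative: no power of $\Den$ is related to a power of $(X,\sigma^2)$ by 2-AI equivalences and flow equivalences alone. Indeed, these operations preserve the number of non-atomic ergodic probability measures.
\end{Remark}

\section{Rational invariants of interval exchanges}

\subsection{Negligible vectors under Rauzy--Veech induction}

We recall some standard facts from \cite{V82,V84,Yoc}. At each step of the induction, the two last letters of the rows of $\pi$ compete. The one with the longer interval is the \emph{winner} $w$, and the other is the \emph{loser} $l$. The row ending in $w$ is unchanged, and in the other row $l$ is moved to the place just after $w$. The matrix of this step is $I+e_le_w^T$.

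The possible steps are the arrows of a finite, strongly connected Rauzy diagram. Let $A$ be the product of the matrices along a path from $\pi$ to $\pi'$, with later steps on the left.
\begin{enumerate}
\item[(R1)] If the induction follows this path from $(\pi,\lambda)$ to $(\pi',\lambda')$, then $\lambda=A^T\lambda'$ and $\Omega_{\pi'}=A\Omega_\pi A^T$. The function induced by $f_v$ is $f_{Av}$. Hence $B(\pi',\lambda')=AB(\pi,\lambda)$, by Lemma~\ref{lem:return}.
\item[(R2)] Under ido the induction never stops, every letter wins infinitely often, and the inducing intervals shrink to the left endpoint.
\item[(R3)] For $x\in\ker\Omega_\pi$, the vectors $(A^T)^{-1}x$ stay bounded as the path varies.
\item[(R4)] There is a path $\gamma_0$ with a positive matrix that occurs infinitely often in the induction of almost every $\lambda$.
\end{enumerate}
On $H_\pi=\Omega_\pi\R^d=(\ker\Omega_\pi)^\perp$, the formula $\omega_\pi(\Omega_\pi x,v)=x\cdot v$ defines a symplectic form. By (R1), we have $\omega_{\pi'}(Av,Av')=\omega_\pi(v,v')$.

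The next lemma is a familiar argument from the study of the cohomological equation; compare \cite{V84,MMY}.

\begin{Lemma}[isotropy]\label{lem:isotropy}
If $(\pi,\lambda)$ has ido, then $B(\pi,\lambda)$ is an isotropic subspace of $H_\pi$.
\end{Lemma}

\begin{proof}
Let $A_n$ be the matrix of the first $n$ steps, which end at $\pi_n$. For $v\in B(\pi,\lambda)$, write $f_v=h\circ\sigma-h$ with $h$ continuous on the IES. Each entry of $A_nv$ is a difference of two values of $h$ on the $n$-th inducing interval. These intervals shrink to a single point of the IES, so $A_nv\to0$.

For $x\in\ker\Omega_\pi$, property (R3) gives $x\cdot v=(A_n^T)^{-1}x\cdot A_nv\to0$. Hence $v\in H_\pi$. For $v,v'\in B(\pi,\lambda)$, we have $\omega_\pi(v,v')=\omega_{\pi_n}(A_nv,A_nv')$. This tends to $0$, since $\pi_n$ takes finitely many values.
\end{proof}

\subsection{Recognizing the SAF invariant}

We now show that, almost surely, \eqref{eq:SAF} determines the SAF invariant up to a rational factor. The first step adapts the maximal-subspace argument used for products of random matrices, which goes back to Furstenberg.

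\begin{Proposition}[antisymmetric negligible tensors]\label{prop:generic}
Let $\pi$ be irreducible, and let $\Theta\notin\R\Omega_\pi$ be a real antisymmetric matrix. Then $\Theta\lambda\notin B(\pi,\lambda)$ for almost every $\lambda$.
\end{Proposition}

\begin{proof}
Give the simplex $\Delta$ of length vectors with sum $1$ its normalized Lebesgue measure. For a vertex $\pi$ of the Rauzy diagram and a real vector space $E$ of antisymmetric matrices, put
\[
G_\pi(E)=\{\lambda\in\Delta:(\pi,\lambda)\text{ has ido, and }\Theta\lambda\in B(\pi,\lambda)\text{ for all }\Theta\in E\}.
\]
Then $G_\pi(E)\cap G_\pi(E')=G_\pi(E+E')$, and $G_\pi(\R\Omega_\pi)$ has full measure.

Consider a path $\gamma$ from $\pi$ to $\pi'$, with matrix $A$. The map $\lambda'\mapsto A^T\lambda'/\|A^T\lambda'\|_1$ sends $\Delta$ onto the cell $\Delta_\gamma$ of vectors whose induction begins with $\gamma$. By (R1), it sends $G_{\pi'}(AEA^T)$ onto $G_\pi(E)\cap\Delta_\gamma$, up to null sets.

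Its Jacobian is $\|A^T\lambda'\|_1^{-d}$. If $\gamma$ ends with $\gamma_0$, then the ratios of the row sums of $A$ are bounded in terms of $\gamma_0$ alone. So for such paths the map has uniformly bounded distortion.

\emph{Step 1: positive measure implies full measure.} Let $k$ be the largest dimension of a space $E$ such that $G_\pi(E)$ has positive measure for some vertex $\pi$, and fix such a pair $(\pi,E)$. By (R4), the cells containing a typical point shrink to that point. By martingale convergence, the relative measure of $G_\pi(E)$ in these cells tends to $1$ at almost every point of $G_\pi(E)$.

Restrict to paths ending with $\gamma_0$, whose last vertex we call $\pi_*$. Bounded distortion gives $k$-dimensional spaces $E_j$ such that the measure of $G_{\pi_*}(E_j)$ tends to $1$. Two sets of measure greater than $1/2$ meet in positive measure. So, by maximality of $k$, the $E_j$ are eventually all equal. The corresponding set has full measure.

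Now follow paths starting at $\pi_*$. Every vertex $\pi$ receives a $k$-dimensional space $E_\pi$ such that $G_\pi(E_\pi)$ has full measure. By maximality, $E_\pi$ contains every $E$ for which $G_\pi(E)$ has positive measure. In particular $\Omega_\pi\in E_\pi$, and $AE_\pi A^T=E_{\pi'}$ for every path. It remains to prove that $E_\pi=\R\Omega_\pi$.

\emph{Step 2: the columns of the last letters.} Let $\Theta\in E_\pi$, and let $w$ be the last letter of one of the rows. Let $w$ win once against each letter that follows it in the other row. This is a loop at $\pi$, with matrix $A=I+ae_w^T$, where $a=\pm\Omega_\pi e_w\ne0$. Put $b=\Theta e_w$. Then
\[
A\Theta A^T-\Theta=ba^T-ab^T\in E_\pi .
\]
So for almost every $\lambda$, both $\Theta\lambda$ and $(a\cdot\lambda)b-(b\cdot\lambda)a$ belong to $B(\pi,\lambda)$. By Lemma~\ref{lem:isotropy}, the image of $\Theta$ lies in $H_\pi$, and
\[
(a\cdot\lambda)\,\omega_\pi(b,\Theta\lambda)
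=(b\cdot\lambda)\,\omega_\pi(a,\Theta\lambda)
=\pm(b\cdot\lambda)(e_w\cdot\Theta\lambda)
=\mp(b\cdot\lambda)^2 .
\]
This homogeneous polynomial identity holds on all of $\R^d$. Thus $b\cdot\lambda$ vanishes whenever $a\cdot\lambda$ does. It follows that $\Theta e_w=c\,\Omega_\pi e_w$ for some $c\in\R$.

The other last letter $w'$ gives a constant $c'$ in the same way. Both matrices are antisymmetric and $(\Omega_\pi)_{ww'}=\pm1$, so $c=c'$.

\emph{Step 3: propagation.} After subtracting $c\,\Omega_\pi$, we may assume that $\Theta e_w=\Theta e_{w'}=0$. Take either arrow leaving $\pi$, say the one with winner $w$, and let $\pi'$ be its endpoint. Since $\Theta e_w=0$, its matrix satisfies $A\Theta A^T=\Theta$. Thus $\Theta\in E_{\pi'}$.

The letter $w$ is still last in $\pi'$, so the constant given by Step 2 at $\pi'$ is zero. Hence $\Theta$ annihilates the basis vectors of both last letters of $\pi'$. Continue along a path on which every letter wins, which exists by (R2). We obtain $\Theta=0$.
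\end{proof}

\subsection{Isogenies of interval exchange systems}

\begin{proof}[Proof of Theorem~\ref{thm:IES}]
(1) All length spaces have finite dimension, by \eqref{eq:IES}. Theorem~\ref{thm:transport}, applied in both directions, shows that the smallest dimension is the same for $X$ and $Y$. If $V_\mu$ has this dimension and $\nu\preceq\mu$, then $V_\nu=V_\mu$. The same holds with $X$ and $Y$ exchanged.

(2) By Corollary~\ref{cor:UE}, it suffices to show that if $\lambda$ has rationally independent entries, then $W_\mu$ is the $\Q$-span of the entries of $\Omega\lambda$. For every $x\in\R^d$,
\[
\sum_i\lambda_i\otimes(\Omega x)_i=-\sum_j(\Omega\lambda)_j\otimes x_j .
\]
By \eqref{eq:IES} and Lemma~\ref{lem:isotropy}, every negligible tensor has this form. This gives one inclusion. For the other, take $x=\lambda$ and apply $\id\otimes\ell$, where $\ell$ runs over functionals dual to the $\lambda_j$. Finally, $\dim V_\mu=d$ and $\dim W_\mu$ is the rank of $\Omega$.

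(3) Consider the vectors $\lambda$ such that:
\begin{itemize}
\item the entries of $\lambda$ are rationally independent;
\item the exchange $(\pi,\lambda)$ has ido and is uniquely ergodic;
\item $\Theta\lambda\notin B(\pi,\lambda)$ for every rational antisymmetric matrix $\Theta\notin\Q\Omega_\pi$.
\end{itemize}
They form a set of full measure, by \cite{Kea,Mas,V82} and Proposition~\ref{prop:generic}. For such a $\lambda$, Corollary~\ref{cor:UE} gives an invariant measure $\nu$ on $Y$ with $V_\nu=V_\mu$ and $\Neg_\nu=\Neg_\mu$. Applying \eqref{eq:SAF} to $\nu$, we get
\[
\SAF(\nu)\in\Neg_\mu\cap\Lambda^2V_\mu .
\]
The $\lambda_i$ form a basis of $V_\mu$, so $\SAF(\nu)=\sum_i\lambda_i\otimes(\Theta\lambda)_i$ for a rational antisymmetric matrix $\Theta$. The map $v\mapsto\sum_i\lambda_i\otimes v_i$ is injective, so \eqref{eq:IES} gives $\Theta\lambda\in B(\pi,\lambda)$. Hence $\Theta=r\Omega_\pi$ with $r\in\Q$, that is, $\SAF(\nu)=r\SAF(\mu)$.

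If $Y$ is uniquely ergodic with rationally independent lengths, then $\SAF(\nu)\ne0$, because the matrix $\Omega$ of $Y$ is nonzero. So $r\neq0$ in that case.
\end{proof}

\begin{Remark}[normalization of the SAF invariant]\label{rem:scaling}
If $\nu=c\nu_1$ with $\nu_1$ a probability measure, then $\SAF(\nu)=(c\otimes c)\SAF(\nu_1)$. The factor $c\otimes c$ does not appear in \cite[Definition 6.9]{SS}, but it cannot be omitted. The Sturmian systems of $\alpha$ and $1/\alpha$ are flow equivalent. For their probability measures, the SAF invariants are $1\wedge\alpha$ and $1\wedge\alpha^{-1}$, up to sign. These are rationally proportional only when $\alpha$ is quadratic.
\end{Remark}

Our method stops when $\Neg_\mu\cap\Lambda^2V_\mu$ has dimension greater than one, and it does not exclude $r=0$ for a general $Y$. We therefore leave the following question open.

\begin{Question}[SAF invariants for all length vectors]\label{quest:SAF}
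Let $X$ and $Y$ be isogenous uniquely ergodic IES with ido. Do they always have invariant measures $\mu$ and $\nu$ such that $V_\nu=V_\mu$ and $\SAF(\nu)\in\Q^*\cdot\SAF(\mu)$?
\end{Question}

\end{document}
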